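\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mb}{\bar m}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{LOWER BOUNDS ON THE FINE-TUNING\\ IN LITTLE HIGGS MODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fine-tuning of Little Higgs models is usually estimated from the top loop or
obtained by scanning a particular model. We prove one-loop lower bounds that hold on
the whole parameter space. For $m_h=125$ GeV the Barbieri--Giudice measure exceeds
$112\,(f/{\rm TeV})^2$ in the Littlest Higgs and $109\,(f_1/{\rm TeV})^2$ in the
Simplest Little Higgs, more than twice the usual estimate. We then allow any number of
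top partners. Under a sign condition, which we verify for a general family of $SU(3)$
models, the top loop has a floor that is independent of their number, masses and
couplings. When the Higgs enters only through the determinant of the mass matrix we
find the exact minimum. It is attained by an explicit chain of partners and tends to
the value for a flat extra dimension.
\end{abstract}

\section{Introduction}

The Higgs mass parameter of the Standard Model (SM) is quadratically sensitive to the
cut-off, mainly through the top loop. Naturalness then asks for new physics at a few
TeV, while precision data place generic new operators near 10 TeV. Little Higgs (LH)
models \cite{LH,Littlest,Sch} address this Little Hierarchy by making the Higgs a
pseudo-Goldstone boson of a collectively broken symmetry.

Casas, Espinosa and Hidalgo \cite{CEH,Hid} found that the fine-tuning $\Delta$ of
these models is well above the estimate based on the heavy top, and traced the excess
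to implicit cancellations between parameters. Their contour and scatter plots give
$\Delta$ above ${\cal O}(10)$ and typically ${\cal O}(100)$. They left open what
happens in other LH models. Later work applied the top-loop estimate to LHC data
\cite{BHP,RT}, identified further sources of tuning \cite{GKU}, and reanalysed the
Simplest model \cite{Cheung}. For enlarged top sectors there are sum rules for the
cancellation of divergences \cite{sumrules}, finite constructions \cite{KLNW,maxsym},
relations between the Higgs and partner masses \cite{light}, and an approximate
universal form factor in five dimensions \cite{Falk}. We know of no lower bound on the
top loop that holds for an arbitrary number of partners.

We strengthen the conclusion of refs.~\cite{CEH,Hid} in two ways. For the two models
of ref.~\cite{Hid} we replace the scans by inequalities valid at every point
(Results 1 and 2). We then bound what can be gained by enlarging the top sector
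(Results 3 and 4). These last bounds follow from the fact that the fermion masses are
real for every value of the Higgs field, including values far from the vacuum.

\section{Fine-tuning bounds in Little Higgs models}

For input parameters $p_i$ we use the measure \cite{BG,Hid}
\be
\Delta_{p_i}=\frac{\partial\log v^2}{\partial\log p_i},\qquad
\Delta=\Big[\sum_i\Delta_{p_i}^2\Big]^{1/2}.
\ee
Ref.~\cite{CEH} also projects the vector $(\Delta_{p_i})$ on the directions that leave
$g$, $g'$ and $\lambda_t$ unchanged. We call the length of this projection
$\Delta_{\rm pr}$, so that $\Delta\ge\Delta_{\rm pr}$.

A change $\delta V$ of the Higgs potential shifts its minimum by
$\delta\log v^2=-2\,\delta V'(v)/(v m_h^2)$, where $m_h^2=V''(v)$. The sensitivity to
the overall strength of the top loop $V_t$ is therefore
\be\label{X}
X=-\frac{2V_t'(v)}{v\,m_h^2}.
\ee
At lowest order in $v/f$ this is the usual estimate $|\delta_Tm^2/m^2|$.

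For numerical values we take $m_h=125$ GeV, $v=246$ GeV, $g^2=0.42$, $g'^2=0.13$ and
$\lambda_t^2=0.95$. The last value reproduces $|\delta_Tm^2|\ge0.37f^2$ of
ref.~\cite{Hid}. We write
\be
K(f)=\frac{3f^2}{4\pi^2m_h^2}=4.863\,\Big(\frac{f}{\rm TeV}\Big)^2 .
\ee

\subsection{The Littlest Higgs}

This is the $SU(5)/SO(5)$ model with $[SU(2)\times U(1)]^2$ gauged \cite{Littlest}.
We take its potential from refs.~\cite{CEH,Hid}, with $\Lambda=4\pi f$. The inputs are
$g_{1,2}$, $g'_{1,2}$, $\lambda_{1,2}$ and two threshold coefficients $c_0$, $c_0'$.
They obey
\be\label{match}
\frac1{g^2}=\frac1{g_1^2}+\frac1{g_2^2},\qquad
\frac1{g'^2}=\frac1{g_1'^2}+\frac1{g_2'^2},\qquad
\frac2{\lambda_t^2}=\frac1{\lambda_1^2}+\frac1{\lambda_2^2}.
\ee
With $\hat g_i^2=g_i^2+g_i'^2$, $c=c_0+3/4$ and $c'=c_0'-24$, the quartic coupling
$\lambda=m_h^2/2v^2=0.1291$ is given by
\be
\frac1\lambda=\frac1{\lambda_a}+\frac1{\lambda_b},\qquad
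\lambda_a=c\,\hat g_2^2-c'\lambda_1^2,\qquad \lambda_b=c\,\hat g_1^2 .
\ee
The squared masses of $W'$, $B'$, the triplet and the heavy top are, in units of $f^2$,
\be
x_W=\frac{g_1^2+g_2^2}4,\quad x_B=\frac{g_1'^2+g_2'^2}{20},\quad
x_\phi=\lambda_a+\lambda_b,\quad x_T=\lambda_1^2+\lambda_2^2 .
\ee
Let $L_i=\log(16\pi^2/x_i)$. The Higgs mass parameter is
$m^2=(3f^2/8\pi^2)(G+S-T)$, where
\be
G=\tfrac38g^2x_W(L_W+\tfrac13)+\tfrac18g'^2x_B(L_B+\tfrac13),\quad
S=\lambda x_\phi(L_\phi+1),\quad T=\lambda_t^2x_T(L_T+1).
\ee
The condition $v^2=-m^2/\lambda$ becomes, with $K=K(f)$,
\be\label{ewsb}
E\equiv T-G=S+1/K .
\ee
For $x_T\le16\pi^2$, the bound $x_T\ge2\lambda_t^2$ gives $T>9.783$. The usual estimate
of the tuning is thus $9.78K\simeq48\,(f/{\rm TeV})^2$.

\begin{result}
Let $f\ge1$ TeV. At every point that satisfies eq.~(\ref{ewsb}) and has all four heavy
squared masses in $(0,\Lambda^2]$,
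\be
\Delta_{\rm pr}>16K>77\,(f/{\rm TeV})^2,\qquad \Delta>23.2K>112\,(f/{\rm TeV})^2 .
\ee
\end{result}

\begin{proof}
Since $\lambda_a\lambda_b=\lambda x_\phi>0$ and $x_\phi>0$, both $\lambda_a$ and
$\lambda_b$ are positive. Hence $c>0$ and $x_\phi\ge4\lambda$. Differentiating
$v^2\propto(T-G)/\lambda-x_\phi(L_\phi+1)$ gives
\be
\frac{\partial\log v^2}{\partial\lambda_{a,b}}=-KA_{a,b},\qquad
A_{a,b}=\lambda\Big(\frac{E}{\lambda_{a,b}^2}+L_\phi\Big)>0 .
\ee
Therefore
\be
\Delta_{c_0}=-Kc_0\,(A_a\hat g_2^2+A_b\hat g_1^2),\qquad
\Delta_{c_0'}=Kc_0'\lambda_1^2A_a .
\ee
Neither parameter appears in eq.~(\ref{match}), so both count in full towards
$\Delta_{\rm pr}$. We split the parameter space in two, extending the regions a) and
b) of ref.~\cite{CEH}.

\emph{Case a): $\lambda_b\le\lambda_a$.} Put
$r=\lambda/\lambda_b=\frac12\big(1+\sqrt{1-4\lambda/x_\phi}\big)$ and
$\Gamma=\hat g_1^2+\hat g_2^2=4x_W+20x_B$. From $\hat g_1^2\ge g^2+g'^2=0.55$ we get
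\be
-c_0\ge\frac34-\frac{0.2348}{r},\qquad
B\equiv A_a\hat g_2^2+A_b\hat g_1^2\ge4.26\,r^2E+\lambda L_\phi\Gamma .
\ee
The first term of $B$ can be lowered only by letting the gauge loop cancel the top
loop, and this raises the second. To quantify this we use the tangent inequality
\be\label{tangent}
x\Big(\log\frac{16\pi^2}x+\frac13\Big)\le kx+16\pi^2e^{-k-2/3}.
\ee
Taking $k=2$ for $x_W$ and $k=10$ for $x_B$ gives $G\le0.07875\,\Gamma+1.729$. With
$T>9.783$ this implies $0.07875\,\Gamma>8.05-E$, and so
\be\label{B}
B\ge\alpha E+\beta\max(8.05-E,\,0),\qquad\alpha=4.26\,r^2,\quad\beta=1.639\,L_\phi .
\ee
By eq.~(\ref{ewsb}), $S<E<S+0.21$. As $x_\phi$ grows, $r$ and $S$ increase and
$L_\phi$ decreases. On any interval of $x_\phi$ each quantity is thus bounded by its
value at an endpoint:
\begin{center}
\begin{tabular}{cccccccc}
\hline
$x_\phi$ & $r\ge$ & $-c_0\ge$ & $\alpha\ge$ & $\beta\ge$ & $E$ & $B\ge$ &
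$|\Delta_{c_0}|/K\ge$\\ \hline
$[4\lambda,1]$ & 0.5   & 0.280 & 1.06 & 8.29 & $\le1.00$ & 59.5 & 16.6\\
$[1,4]$        & 0.847 & 0.472 & 3.05 & 6.02 & $\le2.63$ & 40.6 & 19.1\\
$[4,12]$       & 0.966 & 0.507 & 3.97 & 4.22 & any       & 31.9 & 16.1\\
$[12,20]$      & 0.989 & 0.512 & 4.16 & 3.38 & $\ge5.54$ & 31.5 & 16.1\\
$[20,16\pi^2]$ & 0.993 & 0.513 & 4.20 & 0    & $\ge7.91$ & 33.2 & 17.0\\ \hline
\end{tabular}
\end{center}
The column for $B$ is the minimum of the right-hand side of eq.~(\ref{B}) over the
stated range of $E$. In every row $|\Delta_{c_0}|>16K$.

\emph{Case b): $\lambda_a<\lambda_b$.} Now $\lambda_a<2\lambda$. Using
$\lambda_1^2\ge\lambda_t^2/2$,
\be
c_0'\lambda_1^2=24\lambda_1^2+c\,\hat g_2^2-\lambda_a>12\lambda_t^2-2\lambda>11.1 .
\ee
Also $E>S$ gives $A_a>\lambda L_\phi+x_\phi(L_\phi+1)/4$. This function exceeds $1.6$
at $x_\phi=4\lambda$. Its derivative $L_\phi/4-\lambda/x_\phi$ is non-negative for
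$L_\phi\ge1$, and for $L_\phi<1$ the function exceeds 14. Hence $\Delta_{c_0'}>17K$.
Together the two cases prove the bound on $\Delta_{\rm pr}$.

Finally, $\lambda_2$ enters only through $T=2\lambda_1^2\lambda_2^2(L_T+1)$, so
\be
\Delta_{\lambda_2}=2K\lambda_t^2\,(x_TL_T+\lambda_1^2).
\ee
We have $S<20.4$, and $G<14.1$ by eq.~(\ref{tangent}) with $k=0$. Then
eq.~(\ref{ewsb}) gives $T<35$, which forces $x_T<16\pi^2/e$. In this range $x_TL_T$ is
increasing, so $\Delta_{\lambda_2}>16.8K$. Adding this in quadrature to $16K$
completes the proof.
\end{proof}

\subsection{The Simplest Little Higgs}

In this model \cite{Sch} two $SU(3)$ triplets $\Phi_{1,2}$ have VEVs $f_1\le f_2$, and
$\Lambda=4\pi f_1$. The Higgs field is proportional to the angle between them:
\be\label{theta}
\theta=\frac h{\sqrt2F},\qquad\sigma=\sin^2\theta,\qquad\mb=\lambda_tF ,
\ee
with $F^2=f_1^2f_2^2/(f_1^2+f_2^2)\ge f_1^2/2$. To all orders in $h$ the two top
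masses satisfy
\be\label{tT}
m_t^2+m_T^2=M_T^2\equiv\lambda_1^2f_1^2+\lambda_2^2f_2^2,\qquad
m_t^2m_T^2=\lambda_1^2\lambda_2^2f_1^2f_2^2\,\sigma=\mb^2M_T^2\sigma .
\ee
In particular $M_T^2\ge4\mb^2\ge2\lambda_t^2f_1^2$. As in refs.~\cite{CEH,Hid} we use
the $\overline{\rm MS}$ potential at the scale $\Lambda$,
\be
V_t=-\frac3{16\pi^2}\sum_{k=t,T}m_k^4\Big(\log\frac{m_k^2}{\Lambda^2}-\frac32\Big).
\ee

\begin{result}
Let $f_1\ge1$ TeV and $M_T\le\Lambda$. For any $f_2/f_1$, and any further terms in the
potential that do not depend on $\lambda_{1,2}$, every vacuum with the observed $v$
and $m_h$ has $\Delta>109\,(f_1/{\rm TeV})^2$.
\end{result}

\begin{proof}
Eq.~(\ref{tT}) gives
$\partial_\sigma m_t^2=-\partial_\sigma m_T^2=\mb^2M_T^2/(m_T^2-m_t^2)$. Hence
\be
\partial_\sigma V_t=-\frac{3\mb^2M_T^2}{8\pi^2}\,\ell,\qquad
\ell=\frac1{m_T^2-m_t^2}\int_{m_t^2}^{m_T^2}\log\frac{\Lambda^2}s\,ds
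\ge\log\frac{2\Lambda^2}{M_T^2},
\ee
where the inequality is Jensen's. Under $\lambda_{1,2}\to t\lambda_{1,2}$ the factor
$\mb^2M_T^2$ scales as $t^4$ and $\ell\to\ell-2\log t$. With $x=M_T^2/f_1^2$,
\be
\Delta_{\lambda_1}+\Delta_{\lambda_2}
=K(f_1)\,\lambda_t^2\,\frac{\sin2\theta}{2\theta}\,x\,(4\ell-2).
\ee
The function $x[4\log(32\pi^2/x)-2]$ is concave. On $[2\lambda_t^2,16\pi^2]$ it is
therefore at least the smaller of its endpoint values, and so exceeds 35. Also
$\theta\le0.246$, so $\sin2\theta/2\theta>0.96$. The claim follows from
$\Delta\ge(\Delta_{\lambda_1}+\Delta_{\lambda_2})/\sqrt2$.
\end{proof}

\subsection{Top sectors with any number of partners}

Both bounds rely on having a single heavy top. With more partners the logarithm can be
removed, and the partner loops can have either sign. We now ask how small the top loop
can become.

Let $M(h)$ be the mass matrix of a finite set of colour-triplet Dirac fermions. We
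assume that its spectrum is an even periodic function of $h$, and define $F$ by
writing the period as $\sqrt2\pi F$. In the notation of eq.~(\ref{theta}) we require
\be
D(s,\sigma)=\det\big(s+M^\dagger M\big)
\ee
to be a polynomial in $\sigma$, of any degree. We also assume that exactly one state
is massless at $h=0$, with $m_t=\lambda_th/\sqrt2+\dots=\mb\,\theta+\dots$ The one-loop
potential with a momentum cut-off is
$V_t=-(3/8\pi^2)\int_0^{\Lambda^2}s\,ds\,\log D$. Eq.~(\ref{X}) then gives, to all
orders in $v/F$,
\be\label{XJ}
X=K(F)\,\lambda_t^4\,\frac{\sin2\theta}{2\theta}\,J,\qquad
J=\frac1{\mb^4}\int_0^{\Lambda^2}s\,ds\;\partial_\sigma\log D .
\ee
For comparison, the minimal sector of section 2.2 has $J=M_T^2\ell/\mb^2$. For
$f_1=f_2$ and $\theta\to0$ this is at least $21.68$.

A bound on $J$ is a bound on $\Delta$. Suppose that $M$ is linear and homogeneous in
$n_p$ input masses $p_i$, on which the rest of the potential does not depend.
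Rescaling them all, and using the Cauchy--Schwarz inequality, gives
\be\label{euler}
\sum_i\Delta_{p_i}=(4-\gamma)X,\qquad
\Delta\ge\frac{|4-\gamma|}{\sqrt{n_p}}\,|X|,\qquad
\gamma=\frac{\partial\log J}{\partial\log\Lambda}.
\ee
If $V_t$ is finite at one loop we take $\Lambda=\infty$ and $\gamma=0$. If the rest of
the potential is a sum of $k$ operators with independent input coefficients, their
sensitivities add up to $-X$. In that case also $\Delta_{\rm pr}\ge|X|/\sqrt k$,
whatever $n_p$ is.

Some condition on signs is needed, because extra fermions that push $h$ the other way
can be adjusted to cancel $J$. We consider two classes.

\begin{itemize}
\item A sector is \emph{attractive} if, for every $s>0$, all zeros of $D$ in $\sigma$
are real and negative. When $D\propto1+{\cal F}(s)\sin^2\theta$ this just means
${\cal F}\ge0$: every loop momentum favours electroweak breaking.
\item A sector is \emph{single-path} of order $N$ if, after dropping states of constant
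mass, $D\propto R(s)+\sigma$, with $R$ a polynomial of degree $N$ and a constant factor
of proportionality. The traces ${\rm Tr}(M^\dagger M)^k$ with $k<N$ are then
independent of $h$. Such sectors are attractive. The Simplest model has $N=2$, and the
finite sector of ref.~\cite{KLNW} has $N=3$.
\end{itemize}

The attractive class contains the following general extension of the Simplest model.
Take any number of $SU(3)$ triplets $\chi_{L,R}$ and two sets of singlets
$U_{\alpha L,R}$, with
\be\label{Lgen}
-{\cal L}=\bar\chi_R\,a\,\chi_L+\sum_{\alpha=1,2}\bar U_{\alpha R}
\big(y_\alpha\,e_\alpha^\dagger\chi_L+\mu_\alpha U_{\alpha L}\big)+{\rm h.c.}
\ee
Here $e_\alpha=\Phi_\alpha/f_\alpha$ and $e_1^\dagger e_2=\cos\theta$. The matrices
$a$, $y_\alpha$, $\mu_\alpha$ are arbitrary, provided they leave one light top.

To check the sign condition, take the Schur complement of $s+M^\dagger M$ with respect
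to the $U_{\alpha L}$. Up to positive factors independent of $\theta$,
\be
D\propto\det\Big[(s+a^\dagger a)\otimes1+\sum_\alpha B_\alpha\otimes
e_\alpha e_\alpha^\dagger\Big],\qquad
B_\alpha=s\,y_\alpha^\dagger(s+\mu_\alpha\mu_\alpha^\dagger)^{-1}y_\alpha\ge0 .
\ee
Put $b_\alpha=(s+a^\dagger a)^{-1/2}B_\alpha^{1/2}$. The identity
$\det(1+WW^\dagger)=\det(1+W^\dagger W)$ gives
\be\label{block}
D\propto\det\begin{pmatrix}1+b_1^\dagger b_1&\cos\theta\;b_1^\dagger b_2\\
\cos\theta\;b_2^\dagger b_1&1+b_2^\dagger b_2\end{pmatrix}
\propto\det\big(1-\cos^2\theta\,Z^\dagger Z\big),
\ee
where $Z=(1+b_1^\dagger b_1)^{-1/2}b_1^\dagger b_2(1+b_2^\dagger b_2)^{-1/2}$. Since
$\|Z\|<1$, every zero has $\cos^2\theta>1$, that is, $\sigma<0$.

\subsection{The exact minimum for single-path sectors}

\begin{result}
For every single-path sector of order $N$, every cut-off and every
$\sigma\in[0,1]$,
\be\label{JN}
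J\ \ge\ J_N\equiv\int_0^{\Lambda/\mb}
\frac{2p^3\,dp}{\sinh^2\!\big(N\arcsinh(p/N)\big)+\sigma}.
\ee
For each even $N$ there is a model of the form (\ref{Lgen}) that attains equality.
\end{result}

The sequence $J_N$ is decreasing. For $\Lambda=\infty$ and $\theta\to0$,
\be
J_3=\frac{27}4,\qquad J_4=16(1-\log2)=4.91,\qquad J_\infty=3\zeta(3)=3.61 .
\ee
In the limit $N\to\infty$ the form factor $1/R$ becomes $1/\sinh^2(p/\mb)$, that of a
flat extra dimension \cite{Hos,Falk}. A form factor of this shape was proposed in
ref.~\cite{Falk} as an approximation for general backgrounds. Here it is an exact
lower bound.

The proof uses the Thouless formula and the associated comb map, which are standard in
spectral and approximation theory \cite{comb}.

\begin{proof}
Set $\mb=1$, so that $R(0)=0$ and $R'(0)=1$. Write
$R(s)+\sin^2\theta=r_N\prod_k(s+m_k^2(\theta))$. Here $r_N>0$, and $m_k^2(\theta)\ge0$
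for all real $\theta$. Define
\be
\kappa(s)=\frac1\pi\int_0^{\pi/2}d\theta\,
\Big[\log4r_N+\sum_{k=1}^N\log\big(s+m_k^2(\theta)\big)\Big].
\ee
This is analytic off $(-\infty,0]$, and $0<\im\kappa<N\pi/2$ when $\im s>0$.

Write $R=(1-z)^2/4z$ with $|z|\le1$. Then
\be
4(R+\sin^2\theta)=z^{-1}(1-ze^{2i\theta})(1-ze^{-2i\theta}).
\ee
Averaging the logarithm of the modulus over $\theta$ gives
$\re\kappa=-\frac12\log|z|\ge0$. For $s>0$ this says that $R=\sinh^2\kappa$.

Now let $\eta=\sinh^2(\kappa/N)$. It is positive for $s>0$, and in the upper half-plane
\be
\im\eta=\tfrac12\sinh(2\re\kappa/N)\,\sin(2\im\kappa/N)\ge0 .
\ee
An analytic function on the cut plane with these two properties has the representation
$\eta(s)=\eta(0)+bs+\int s\,(s+t)^{-1}d\rho(t)$, with $b\ge0$ and $\rho\ge0$
\cite{SSV}. Here $\eta(0)=0$, so $\eta(s)/s$ is non-increasing for $s>0$. Its limit at
$s=0$ is $1/N^2$. Therefore $\kappa(p^2)\le N\arcsinh(p/N)$. Since
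$\partial_\sigma\log D=1/(R+\sigma)$, eq.~(\ref{JN}) follows.

For equality let $N=2n$. Consider a chain with $n$ left-handed triplets, $n-1$
right-handed triplets and two right-handed singlets, as in dimensional deconstruction
\cite{decon}:
\be\label{chain}
-{\cal L}=\sum_{k=1}^{n-1}\bar\chi_{Rk}\,(a_k\chi_{Lk}-a_k'\chi_{L,k+1})
+y_1\bar U_{1R}\,e_1^\dagger\chi_{L1}+y_2\bar U_{2R}\,e_2^\dagger\chi_{Ln}+{\rm h.c.}
\ee
Because $a^\dagger a$ is tridiagonal, eq.~(\ref{block}) shows that the only
$\theta$-dependent term of $D$ is
$-\cos^2\theta\,y_1^2y_2^2\prod_ka_k^2a_k'^2$. So the chain is single-path for all
non-zero values of its $N$ parameters.

Choose $a_k=a_k'=n\mb$ and $y_1=y_2=\sqrt2\,n\mb$. In the charge-$2/3$ plane take
$e_1=(0,1)$ and $e_2=(-\sin\theta,\cos\theta)$. The matrix $M^\dagger M$ acts as
$n^2\mb^2(2\psi_k-\psi_{k-1}-\psi_{k+1})$, with
$\psi_0=(1-2e_1e_1^T)\psi_1$ and $\psi_{n+1}=(1-2e_2e_2^T)\psi_n$. Its eigenvectors and
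masses are, for $j=0,\dots,N-1$,
\be
\psi_k=\big(\cos(k-\tfrac12)\varphi,\ \sin(k-\tfrac12)\varphi\big),\quad
\varphi=\frac{\theta+j\pi}n,\qquad
m_j=N\mb\,\Big|\sin\frac{\theta+j\pi}N\Big| .
\ee
The points $s=-m_j^2$ are the zeros of the denominator in eq.~(\ref{JN}), which is a
polynomial of degree $N$ in $s=\mb^2p^2$. Hence $J=J_N$.
\end{proof}

For $N\ge4$ and $\Lambda=\infty$ this chain also saturates eq.~(\ref{euler}), as far as
the top-sector parameters are concerned. It minimizes $J$, so $J$ is stationary and
$\Delta_{p_i}=4X\,\partial\log\mb/\partial\log p_i$. First-order perturbation theory
with the $j=0$ eigenvector gives $p_i\,\partial m_0^2/\partial p_i=m_0^2/n$ for each of
the $N$ parameters. Thus $\Delta_{p_i}=4X/N$, and the top sector contributes exactly
$4X/\sqrt N$ to $\Delta$.

One extra vector-like triplet ($N=4$) already gives most of the possible reduction of
$X$. For $f_1=f_2=1$ TeV it has $X<10.8$ and contributes less than 22 to $\Delta$,
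against more than 109 for the minimal sector. Its lightest partner is also heavier than
that of the optimal minimal sector: $2\sqrt2\,\mb$ instead of $2\mb$ at $\theta=0$.

\subsection{A bound for all attractive sectors}

In a general attractive sector the form factor can have zeros and $D$ can have any
degree in $\sigma$, so the previous argument fails. An integrated bound survives.

\begin{result}
Every attractive sector has $J>3/2$ whenever $\sigma\le1/4$ and
$10\,\mb\le\Lambda\le\infty$.
\end{result}

For $F\ge1/\sqrt2$ TeV, eqs.~(\ref{XJ}) and (\ref{euler}) then give
\be
X>6.3\,\Big(\frac F{\rm TeV}\Big)^2,\qquad
\Delta>\frac{25}{\sqrt{n_p}}\Big(\frac F{\rm TeV}\Big)^2 ,
\ee
the second for sectors that are finite at one loop. This covers every model of the form
(\ref{Lgen}).

\begin{proof}
Set $\mb=1$. We follow the zero of $D$ nearest to the physical range of $\sigma$, as a
function of complex momentum.

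\emph{Step 1: a superharmonic function.} Let $d$ be the degree of $D$ in $\sigma$, and
put $\sigma(z)=-(1-z)^2/4z$. On the unit circle $\sigma(z)\in[0,1]$, so the squared
masses are non-negative there. Hence, for $\re p>0$, the polynomial
$z^dD(p^2,\sigma(z))$ has no zeros on $|z|=1$. By the symmetry $z\to1/z$ it has exactly
$d$ zeros $z_j(p)$ inside the circle. Their power sums are contour integrals over
$|z|=1$, so $\prod_j(z-z_j(p))$ has coefficients analytic in $p$.

The logarithm of the spectral radius of an analytic matrix function is subharmonic
(Vesentini's theorem \cite{Rans}). Applied to the companion matrix, this shows that
\be
u(p)=-\tfrac12\log\max_j|z_j(p)|
\ee
is positive and superharmonic for $\re p>0$. The light top provides a zero at
$\sigma=-p^2+{\cal O}(p^4)$. Hence $\limsup u(p)/p\le1$ as $p\to0^+$.

For $p>0$, attractiveness means that the zeros are $\sigma_j=-\sinh^2u_j$, with
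$z_j=e^{-2u_j}$ and $u_j>0$. For $\sigma\le1/4$ we obtain
\be\label{point}
\partial_\sigma\log D=\sum_j\frac1{\sigma+\sinh^2u_j}
\ge\frac1{\sigma+\sinh^2u}\ge4e^{-2u}.
\ee

\emph{Step 2: an average of $u$.} Let $w(x)=4x/(1+x^2)^3$, which has unit integral on
$x>0$. We claim that for every $a>0$
\be\label{avg}
\int_0^\infty w(x)\,u(ax)\,dx\le\frac{9\pi}{32}\,a .
\ee
By scaling it is enough to take $a=1$. By the Riesz--Herglotz representation \cite{AG},
a positive superharmonic function on the half-plane is a superposition, with positive
measures, of the kernels
\be
\re p,\qquad\frac{\re p}{|p-it|^2}\quad(t\in\mathbb R),\qquad
\log\Big|\frac{p+\bar\zeta}{p-\zeta}\Big|\quad(\re\zeta>0).
\ee
Their slopes at $p=0^+$ are $1$, $1/t^2$ and $2\re(1/\zeta)$. By Fatou's lemma the
superposition of these slopes is at most 1. It therefore suffices to show that the
$w$-average of each kernel is at most $9\pi/32$ times its slope.

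On $p>0$ the first two kernels are bounded by their slope times $p$, and
$\int_0^\infty xw\,dx=\pi/4<9\pi/32$. For the third we may take $\im\zeta\ge0$.
Integration by parts and a residue calculation give the average
\be
H(\zeta)=\re\int_{-\infty}^\infty\frac{dx}{(1+x^2)^2(\zeta-x)}
=\frac\pi2\,\re\frac{\zeta+2i}{(\zeta+i)^2},
\ee
extended to real $\zeta$ by continuity. This function is bounded and harmonic in the
first quadrant, and it vanishes on the imaginary axis. For real $\zeta>0$,
\be
\frac{9\pi}{16\zeta}-H(\zeta)=\frac\pi{16\zeta}\,\frac{(\zeta^2-3)^2}{(1+\zeta^2)^2}\ge0 .
\ee
The maximum principle gives $H\le(9\pi/16)\re(1/\zeta)$ throughout the quadrant. This
proves eq.~(\ref{avg}).

\emph{Step 3: the integral.} Choose $a=64/(9\pi)$, and put $x_0=\Lambda/a$ and
$C=2a^4e^{-7/2}>1.585$. By eq.~(\ref{point}),
\be
J\ge\int_0^{x_0}8a^4x^3e^{-2u(ax)}dx=C\int_0^{x_0}w\,e^Y dx,\qquad
Y=\tfrac72+\log\big[x^2(1+x^2)^3\big]-2u(ax).
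\ee
We use $e^Y\ge1+Y$. Since $u>0$, eq.~(\ref{avg}) gives
$\int_0^{x_0}2u(ax)\,w\,dx\le4$. In the variable $t=1/(1+x^2)$ we have
$w\,dx=-2t\,dt$ and $x^2(1+x^2)^3=(1-t)/t^4$. The remaining terms of $1+Y$, integrated
over all $x>0$, give
\be
\int_0^12t\,\Big[\frac92+\log\frac{1-t}{t^4}\Big]dt=5 .
\ee
For $\Lambda\ge10$ the region $x>x_0$ has $t<1/20$. Its contribution is at most
\be
\int_0^{1/20}2t\,\Big(\frac92-4\log t\Big)dt=\frac{13/2+4\log20}{400}<0.047 .
\ee
Hence $J>C\,(5-0.047-4)>3/2$.
\end{proof}

\section{Conclusions}

The large fine-tuning found numerically in refs.~\cite{CEH,Hid} holds on the entire
parameter space of the Littlest and Simplest models. For the observed Higgs mass both
have $\Delta>100$ as soon as the symmetry-breaking scale reaches 1 TeV. In the Littlest
Higgs, holding the SM couplings fixed still leaves $\Delta_{\rm pr}>77$.

Adding top partners helps, but only by a bounded factor. Compared with the minimal
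sector at $f_1=f_2$ and small $\theta$, single-path sectors can reduce the top loop by
a factor approaching 6, and no further. No finite attractive sector reduces it by a
factor of 15. The chain (\ref{chain}) realizes the single-path optimum.

These results have limits. They are one-loop statements without
renormalization-group improvement, and a running $\lambda_t$ evaluated at the TeV scale
would lower the numbers. We do not claim that the constants in Results 1, 2 and 4 are
optimal. For attractive sectors at $\theta\to0$ the best constant lies between $3/2$ and
$3\zeta(3)$. Result 2 concerns $\Delta$ and not $\Delta_{\rm pr}$. The chain is only a
top sector, and a complete model must also supply the observed quartic coupling.
Finally, we have not shown that every LH model is badly tuned. A model with less tuning
from the top loop than our floor must violate the assumptions of section 2.3 or the
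sign condition. Otherwise it can lower the floor only by making the period $F$ small
compared with the scale $f$ that precision data constrain.

\end{document}
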